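\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}
\newtheorem{corollary}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Waiting times and traveling waves\\ in a one-dimensional random medium}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of the theorems of Nolen and Ryzhik on ignition reactions
in one dimension: deterministic spreading and existence of a random traveling
wave in a stationary ergodic medium, and existence of a transition front in a
general medium. All three follow from a bound on the time that a monotone
solution needs to rise from $\eps$ to $1-\eps$ at a fixed point. This bound is
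proved by comparison with one explicit function in a space-time triangle.
\end{abstract}

\section{Introduction}

This paper concerns solutions $0\le u\le1$ of
\begin{equation}\label{eq}
u_t=u_{xx}+f(x,u,\omega),\qquad x\in\R,
\end{equation}
with $f(x,u,\omega)=g(x,\omega)f_0(u)$. The function $f_0$ is Lipschitz, and for
some $\theta_0\in(0,1)$,
\[
f_0>0\ \text{ on }(\theta_0,1),\qquad f_0=0\ \text{ elsewhere},\qquad f_0'(1^-)<0.
\]
The field $g$ is stationary and ergodic: $g(x+y,\omega)=g(x,\pi_y\omega)$ for an
ergodic group $\{\pi_y\}_{y\in\R}$ of measure-preserving maps of a probability
space $(\Omega,\mathcal F,\mathbb P)$. Almost every realization $g(\cdot,\omega)$
is Lipschitz on $\R$, with values in a fixed interval
$[g^{min},g^{max}]\subset(0,\infty)$. We discard the invariant null set on which
this fails.

Two basic questions are whether compactly supported data spread at a definite
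speed, and whether some wave-like solution travels at that speed. For constant
$g$ the answers go back to Kanel~\cite{Kanel}. For periodic $g$, pulsating fronts
were constructed in \cite{Xin,BH1}, and spreading was proved in \cite{Wein}.
Nolen and Ryzhik~\cite{NR} answered both questions in the random case. Our aim is
a simpler proof of their theorems, as stated in the 2007 version of \cite{NR}.

\subsection*{The spreading speeds}

The main result is the following analog of the theorem of G\"artner and
Freidlin~\cite{GF} for KPP reactions.

\begin{thm}[\cite{NR}]\label{thm:spread}
There are deterministic constants $c_-^*<0<c_+^*$, and for each
$h\in(\theta_0,1)$ a length $L$, with the following property. If $0\le w_0\le1$
has compact support and $w_0\ge h$ on an interval of length $L$, then the
solution $w$ of \eqref{eq} with initial data $w_0$ satisfies, almost surely and
for every $\eps>0$,
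\[
\lim_{t\to\infty}\ \inf_{c\in[c_-^*+\eps,\,c_+^*-\eps]}w(t,ct,\omega)=1,\qquad
\lim_{t\to\infty}\ \sup_{c\notin(c_-^*-\eps,\,c_+^*+\eps)}w(t,ct,\omega)=0.
\]
\end{thm}

Subadditivity gives a speed for the region where the solution is near $1$. The
difficulty is to show that smaller values do not run ahead of this region. In
\cite{NR} this is done by a sliding argument for the slope at the ignition point,
together with exponential convergence to homogeneous waves~\cite{Roq}.

The shortest earlier argument known to us is that of Zlato\v s, given in
\cite[Section 2]{Z1} and \cite[Section 2]{Z2}, which also covers more general
reactions. It follows two moving points, one marking a level set and the other an
exponential envelope of the solution. The first is bounded below through a
compactness argument, a Liouville theorem and the homogeneous spreading theorem.
The second obeys two different speed limits, depending on the gap between the
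points. A first-time argument bounds the gap, and this is then converted into a
bound on the width. Spreading speeds are derived from bounded width in
\cite{Z1,LZ}.

We keep one idea from \cite{Z1}: slightly above $\theta_0$ the reaction is so
weak that a slow exponential is a supersolution. However, we fix $x$ and look
backward in time. A time-monotone solution that is not yet near $1$ at $(t,x)$
must stay below a level close to $\theta_0$ in a whole triangle under $(t,x)$. One
comparison in this triangle shows that it was exponentially small at $x$ at
earlier times. The resulting bound, Proposition~\ref{prop:wait}, is known as a
consequence of bounded width (see the introduction of \cite{Z3}, a paper that
also uses radial exponential barriers). Our contribution is its direct proof.
With it, Theorem~\ref{thm:spread} needs only the maximum principle, the heat
kernel and Kingman's theorem. No interface is tracked, and no compactness
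argument, derivative estimate or homogeneous traveling wave is used.

\subsection*{The random traveling wave}

The following notion is due to Matano and Shen; see \cite{Shen}.

\begin{definition}\label{def:wave}
A \textbf{random traveling wave} is a function $U(t,x,\omega)$, measurable in
$\omega$, which is almost surely a classical solution of \eqref{eq} on $\R^2$
with $0<U<1$, $U(0,-\infty,\omega)=1$ and $U(0,+\infty,\omega)=0$, and which
satisfies
\begin{equation}\label{translation}
U(t,x,\omega)=U\big(0,x-X(t,\omega),\pi_{X(t,\omega)}\omega\big)
\end{equation}
for some measurable function $X(t,\omega)$.
\end{definition}

\begin{thm}[\cite{NR}]\label{thm:wave}
Equation \eqref{eq} has a random traveling wave such that, almost surely,
$U(t,X(t,\omega),\omega)=\theta_0$ and $X'(t,\omega)>0$ for all $t$, and
$X(t,\omega)/t\to c_+^*$ as $t\to\infty$.
\end{thm}

\begin{corollary}[\cite{NR}]\label{cor}
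If $T(\cdot,\omega)$ is the inverse of $X(\cdot,\omega)$, then the profile
$U(T(\xi,\omega),\xi+\cdot\,,\omega)$ is stationary in $\xi$.
\end{corollary}

The construction in \cite{NR} plays two families against each other by means of
Angenent's theorem~\cite{Ang}. Solutions with bump data are monotone in time,
while solutions with step data are steep enough to have a unique limit. We use a
half-line problem whose solutions have both properties. That steepness forces
uniqueness of the limit is an idea we take from Ducrot, Giletti and
Matano~\cite{DGM} and Nadin~\cite{Nadin}; see also \cite{Shen}. The uniqueness and
stability theory for general fronts \cite{MNRR,Z1} is not needed.

\subsection*{Transition fronts}

The last theorem is deterministic. It was proved independently by Mellet,
Roquejoffre and Sire~\cite{MRS}. Let $f(x,u)$ be measurable in $x$ and uniformly
Lipschitz in $u$, with
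\begin{equation}\label{H}
g^{min}f_0(u)\le f(x,u)\le g^{max}f_0(u).
\end{equation}

\begin{definition}[\cite{BH2,Shen}]
A solution $0<U<1$ of \eqref{eq} on $\R^2$ is a \textbf{transition front} if
$U(t,-\infty)=1$ and $U(t,+\infty)=0$ for all $t$, and for each $\eps>0$ the
diameter of $\{x:\eps<U(t,x)<1-\eps\}$ is bounded uniformly in $t$.
\end{definition}

\begin{thm}[\cite{NR,MRS}]\label{thm:front}
Under \eqref{H}, there is a transition front $U$ with $U_t>0$. For each $t$ the
equation $U(t,x)=\theta_0$ has exactly one solution $x=X(t)$, and
$U_x(t,X(t))<-p$ for a constant $p>0$.
\end{thm}

Section~\ref{sec:front} contains the waiting time estimate and the proof of
Theorem~\ref{thm:front}. Theorem~\ref{thm:spread} is proved in
Section~\ref{sec:spread}; a reader interested only in that result may skip the
proof of Theorem~\ref{thm:front}. Section~\ref{sec:wave} treats the random wave.
The condition $f_0'(1^-)<0$ is used only to identify its speed.

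Below, $M$ is a Lipschitz constant in $u$ for both $f$ and $g^{max}f_0$. The
constants in Section~\ref{sec:front} depend only on $f_0$, $g^{min}$, $M$ and the
parameters indicated.

\section{Waiting times and the transition front}\label{sec:front}

In this section we assume only \eqref{H}. Solutions are bounded strong solutions.
They are $C^1$ in the interior, and classical if $f$ is Lipschitz in $x$. Since
they are bounded, the maximum principle applies on unbounded domains and
tolerates a jump of the data at a corner.

Let $G_s$ be the heat kernel. The difference $d\ge0$ of two ordered solutions on
the line satisfies $|d_t-d_{xx}|\le Md$, and therefore
\begin{equation}\label{heat}
e^{-Ms}\,G_s*d(t,\cdot)\le d(t+s,\cdot)\le e^{Ms}\,G_s*d(t,\cdot),\qquad s>0.
\end{equation}

\subsection*{Two families of monotone solutions}

Put $h_0=(1+\theta_0)/2$. The solution of $-\hat\zeta''=g^{min}f_0(\hat\zeta)$
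with $\hat\zeta(0)=h_0$ and $\hat\zeta'(0)=0$ is even, concave and nonconstant.
Its positive part $\zeta\le h_0$ is thus a stationary subsolution of \eqref{eq},
supported on an interval $[-\ell,\ell]$. This is the bump used in \cite{NR}. For
$a\in\R$ we define two functions, each with a \emph{source} $S$.
\begin{itemize}
\item $u^a$ solves \eqref{eq} with $u^a(0,x)=\zeta(x-a)$. Here $S=[a-\ell,a+\ell]$.
\item $v^a$ solves \eqref{eq} for $x>a$, with zero initial data and $v^a(t,a)=1$.
We set $v^a=1$ for $x\le a$. Here $S=(-\infty,a]$.
\end{itemize}
We call these the \emph{monotone solutions}. Each stays above its initial data,
so it is nondecreasing in $t$ by comparison. Each is a supersolution on the whole
line, and outside $S$ it solves \eqref{eq} and vanishes at $t=0$. Every point of
$S$ is within distance $\ell$ of a point where the initial value is at least $h_0$.

\subsection*{The waiting time estimate}

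\begin{prop}\label{prop:wait}
For each $\eps\in(0,1/2)$ there is $T_\eps>0$ such that every monotone solution
$u$ satisfies, for all $t\ge0$ and $x\in\R$,
\begin{equation}\label{wait}
u(t,x)>\eps\quad\Longrightarrow\quad u(t+T_\eps,x)\ge1-\eps.
\end{equation}
\end{prop}

The proof is at the end of the section. We first use the estimate to build the
front.

\subsection*{The proof of Theorem~\ref{thm:front}}

Call $U$ a \emph{limit front} if $U(0,0)=\theta_0$ and $U$ is a locally uniform
limit of $v^{a_n}(t_n+t,x)$ for some $a_n\to-\infty$ and $t_n\to\infty$. To obtain
one, let $\tau_a$ be the first time at which $v^a(\cdot,0)=\theta_0$, for $a<0$.
It is finite by \eqref{wait}, since $v^a(1,0)>0$. It tends to infinity as
$a\to-\infty$, since $v^a\le e^{(M+1)t-(x-a)}$. By interior estimates,
$v^a(\tau_a+t,x)$ converges along a subsequence.

Any limit front $U$ solves \eqref{eq} on $\R^2$, is nondecreasing in $t$ and
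satisfies \eqref{wait}. The strong maximum principle gives $0<U<1$. Moreover,
\begin{equation}\label{cold}
U(t,y)<\theta_0\quad\Longrightarrow\quad U(t,\cdot)\le\theta_0\ \text{ on }[y,\infty).
\end{equation}
Indeed, this holds for $v^a$, by comparison with the constant $\theta_0$ in
$(0,t)\times(y,\infty)$, and it passes to the limit.

\smallskip\noindent\emph{Width.}
Let $\eps<\min(\theta_0,1-\theta_0)$, and suppose that $U(t,y)<1-\eps$ and
$U(t,x)>\eps$. By \eqref{wait}, $U(t-T_\eps,y)\le\eps$. By \eqref{cold}, the
supersolution $(s,z)\mapsto\theta_0+e^{(M+1)(s-t+T_\eps)-(z-y)}$ lies above $U$ at
$s=t-T_\eps$. Using \eqref{wait} again, we get
\[
1-\eps\le U(t+T_\eps,x)\le\theta_0+e^{2(M+1)T_\eps-(x-y)}.
\]
Hence there is $C_\eps>0$ such that
\begin{equation}\label{width}
U(t,y)<1-\eps,\quad U(t,x)>\eps\quad\Longrightarrow\quad x-y<C_\eps.
\end{equation}
This bounds the width. Taking $y=0$ or $x=0$ and letting $\eps\to0$ gives the
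limits at $\pm\infty$.

\smallskip\noindent\emph{Time derivative.}
The bounds \eqref{heat} hold for the difference quotients of $U$ in $t$. Apply
them from time $t-s-1$ to the times $t-s$ and $t$. Since
$G_1\le\sqrt{s+1}\,G_{s+1}$, we find
\[
U_t(t-s,x)\le e^{M(s+2)}\sqrt{s+1}\;U_t(t,x),\qquad s\ge0.
\]
If $2\eps\le U(t,x)\le1-2\eps$, then $U(t-T_\eps,x)\le\eps$, so the integral of
the left side over $s\in[0,T_\eps]$ is at least $\eps$. Thus
\begin{equation}\label{Ut}
U_t\ge m_\eps>0\quad\text{wherever }2\eps\le U\le1-2\eps.
\end{equation}

\smallskip\noindent\emph{The ignition point.}
Let $X(t)$ be the leftmost point where $U(t,\cdot)=\theta_0$. For $s<t$ we have
$U(s,X(t))<\theta_0$, so \eqref{cold} gives $U_{xx}=U_t>0$ for $s<t$ and $x>X(t)$.
Therefore $U(t,\cdot)$ is convex on $[X(t),\infty)$. As it is positive and tends
to zero, it decreases strictly there, and $X(t)$ is the only point at level
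$\theta_0$. For $\eps=\frac12\min(\theta_0,1-\theta_0)$, \eqref{width} gives
$U(t,X(t)+C_\eps)\le\theta_0/2$. By convexity,
$U_x(t,X(t))\le-\theta_0/(2C_\eps)$. \qed

\subsection*{Propagation from a single point}

We begin with a weak form of Kanel's observation that a long hot interval ignites.

\begin{lemma}\label{lem:interval}
Given $\alpha,\beta\in(\theta_0,1)$ and $r>0$, there are $R,\tau>0$ with the
following property. If $0\le u\le1$ is a supersolution of \eqref{eq} and
$u(s,\cdot)\ge\alpha$ on $[y-R,y+R]$, then $u(s+\tau,\cdot)\ge\beta$ on $[y-r,y+r]$.
\end{lemma}

\begin{proof}
Take $s=y=0$. The solution of $\eta'=g^{min}f_0(\eta)$ with $\eta(0)=\alpha$ tends
to $1$, so $\eta(\tau)>\beta$ for some $\tau$. Let $z\le u$ solve
$z_t=z_{xx}+g^{min}f_0(z)$ with initial data $\alpha\mathbf 1_{[-R,R]}$. By
\eqref{heat},
\[
\eta(\tau)-z(\tau,\cdot)\le e^{M\tau}\,G_\tau*\mathbf 1_{\{|x|>R\}},
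\]
and the right side tends to zero uniformly on $[-r,r]$ as $R\to\infty$.
\end{proof}

For a monotone solution one hot point is enough, because it stays hot.

\begin{lemma}\label{lem:cone}
There are a constant $K>0$ and, for all $\alpha,\beta\in(\theta_0,1)$, a constant
$C(\alpha,\beta)$ such that every monotone solution satisfies
\[
u(s,y)\ge\alpha,\quad t\ge s+K|x-y|+C(\alpha,\beta)\quad\Longrightarrow\quad u(t,x)\ge\beta.
\]
\end{lemma}

\begin{proof}
We have $u(\cdot,y)\ge\alpha$ from time $s$ on, and $u$ is a supersolution of the
heat equation. Comparison on each side of $y$ gives
\[
u(s+t,x)\ge\alpha\,\operatorname{erfc}\Big(\frac{|x-y|}{2\sqrt t}\Big),\qquad t>0.
\]
As $t\to\infty$, the right side tends to $\alpha$ locally uniformly in $x-y$. Apply
Lemma~\ref{lem:interval} with $r=1$ and with $(\alpha+\theta_0)/2$ in place of
$\alpha$. We obtain a time $\tau(\alpha,\beta)$ such that
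$u(s+\tau(\alpha,\beta),\cdot)\ge\beta$ on $[y-1,y+1]$.

Now use this fact repeatedly. First reach the level $h_0$ at $y$, then take
$\lfloor|x-y|\rfloor$ unit steps toward $x$ at that level, and finally reach
$\beta$ at $x$. This proves the lemma with $K=\tau(h_0,h_0)$ and
$C(\alpha,\beta)=\tau(\alpha,h_0)+\tau(h_0,\beta)$.
\end{proof}

\subsection*{The proof of Proposition~\ref{prop:wait}}

We may assume that $1-\eps>\theta_0$. Let $\lambda=1/(2K^2)$. Since $K$ does not
depend on $\alpha$, and $f\le M(u-\theta_0)_+$, we can fix $\alpha\in(\theta_0,h_0)$
so that
\[
f(y,u)\le\tfrac\lambda2\,u\qquad\text{for }0\le u\le\alpha.
\]
Define $D$ by $2e^{-\lambda D}=\eps$, and put $T_\eps=D+K\ell+C(\alpha,1-\eps)$.

Suppose that $u(t+T_\eps,x)<1-\eps$, and let $t_0=t+D$. By Lemma~\ref{lem:cone},
$u(s,y)<\alpha$ whenever $s+K|y-x|\le t_0+K\ell$. So $u<\alpha$ in the triangle
\[
\Delta=\{(s,y):\ 0\le s\le t_0-K|y-x|\},
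\]
and $u(0,\cdot)<h_0$ within distance $\ell$ of its base. The base therefore misses
the source $S$. It follows that $u=0$ on the base and that
$u_s\le u_{yy}+\frac\lambda2u$ in $\Delta$. The positive function
\[
\psi(s,y)=2e^{\lambda(s-t_0)}\cosh\big(\lambda K(y-x)\big)
\]
solves $\psi_s=\psi_{yy}+\frac\lambda2\psi$, and $\psi\ge1$ on the two slanted sides
of $\Delta$. Hence $u\le\psi$ in $\Delta$. In particular,
$u(t,x)\le2e^{-\lambda D}=\eps$. \qed

\section{Spreading for the Cauchy problem}\label{sec:spread}

\subsection*{The speed of the monotone solutions}

We return to the random equation and use the passage times of \cite{Z1},
\[
\sigma(a,b,\omega)=\min\{t\ge0:\ u^a(t,\cdot,\omega)\ge\zeta(\cdot-b)\},\qquad a,b\in\R.
\]
Solutions are measurable in $\omega$, as limits of Picard iterates. So is $\sigma$,
since the defining inequality need only be checked at rational points.

\begin{prop}\label{prop:sigma}
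There are deterministic constants $c_-^*<0<c_+^*$ such that, almost surely,
$\sigma(0,x)/x\to1/c_\pm^*$ as $x\to\pm\infty$.
\end{prop}

\begin{proof}
Put $C_0=K\ell+C(h_0,h_0)$. The comparison principle and Lemma~\ref{lem:cone} give
\begin{equation}\label{subadd}
\sigma(a,c)\le\sigma(a,b)+\sigma(b,c),\qquad 0\le\sigma(a,b)\le K|b-a|+C_0.
\end{equation}
Also, $\sigma(a+y,b+y,\omega)=\sigma(a,b,\pi_y\omega)$. Kingman's
theorem~\cite{King} states that for a stationary, subadditive, nonnegative and
integrable family, $\sigma(0,n)/n$ converges almost surely as $n\to\infty$.

By \eqref{subadd}, moving an endpoint by $y$ changes $\sigma$ by at most
$K|y|+C_0$. So the convergence holds along the reals, and the limit is invariant
under every $\pi_y$, hence deterministic. It is at least $1/(M+1)$, because
$u^0(t,x)\le e^{(M+1)t-(x-\ell)}$. The case $x\to-\infty$ is symmetric.
\end{proof}

\subsection*{The proof of Theorem~\ref{thm:spread}}

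Let $0<\delta<1-h_0$. We claim that
\begin{equation}\label{switch}
u^0(t,x)\ge1-\delta\ \text{ if }t-\sigma(0,x)\ge T_\delta,\qquad
u^0(t,x)\le\delta\ \text{ if }t-\sigma(0,x)<-T_\delta-C_0.
\end{equation}
The first statement follows from \eqref{wait}, as $u^0(\sigma(0,x),x)\ge h_0$. For
the second, if $u^0(t,x)>\delta$, then $u^0(t+T_\delta,x)\ge h_0$ by \eqref{wait},
and so $\sigma(0,x)\le t+T_\delta+C_0$ by Lemma~\ref{lem:cone}.

By Proposition~\ref{prop:sigma} and \eqref{subadd}, as $t\to\infty$ the quantity
$t-\sigma(0,ct)$ tends to $+\infty$ uniformly for $c\in[c_-^*+\eps,c_+^*-\eps]$,
and to $-\infty$ uniformly for $c\notin(c_-^*-\eps,c_+^*+\eps)$. In view of
\eqref{switch}, it remains to trap $w$ between time shifts of $u^0$, as in
\cite{NR}. That is, we need $s$ such that
\begin{equation}\label{trap}
u^0(t-s,\cdot)\le w(t,\cdot)\le u^0(t+s,\cdot)\qquad\text{for }t\ge s.
\end{equation}

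Take $R,\tau$ from Lemma~\ref{lem:interval} with $(\alpha,\beta,r)=(h,h_0,\ell)$,
and set $L=2R$. Then $w(\tau,\cdot)\ge\zeta(\cdot-a)$ for some $a$, and hence
$w(\tau+\sigma(a,0),\cdot)\ge\zeta$. This gives the lower bound.

By \eqref{heat}, for large $|x|$ we have
\[
w(1,x)\le e^M\,G_1*w_0(x)\le e^{-2M}\,G_2*\zeta(x)\le u^0(2,x).
\]
On the remaining compact interval, $\max w(1,\cdot)<1$, while $u^0(s,\cdot)$
increases to $1$ uniformly. So $w(1,\cdot)\le u^0(s,\cdot)$ on $\R$ for large $s$,
which gives the upper bound in \eqref{trap}. \qed

\section{The random traveling wave}\label{sec:wave}

We show that each medium has only one limit front. Measurability and the
translation property are then immediate.

\subsection{Construction of the wave}

\begin{lemma}\label{lem:unique}
For each $f$ satisfying \eqref{H}, the limit front is unique.
\end{lemma}

\begin{proof}
Let $U=\lim v^{a_n}(t_n+\cdot,\cdot)$ and $V$ be limit fronts. We first rule out
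\begin{equation}\label{cross}
U(t,x_1)<V(t,x_1),\qquad U(t,x_2)>V(t,x_2),\qquad x_1<x_2,
\end{equation}
by the classical planar argument for Sturm's theorem (see \cite{Mat}). Suppose
that \eqref{cross} holds. For a large $n$, put $a=a_n<x_1$, $t_0=t+t_n>0$ and
$z(s,x)=v^a(s,x)-V(s-t_n,x)$. Then $z(t_0,x_1)<0<z(t_0,x_2)$.

The function $z$ is bounded and continuous on
$Q=([0,t_0]\times[a,\infty))\setminus\{(0,a)\}$, and $|z_s-z_{xx}|\le M|z|$ inside
$Q$. It is negative on the bottom $s=0$ and positive on the side $x=a$. The
component of $\{z<0\}$ in $Q$ containing $(t_0,x_1)$ must meet the bottom, since
otherwise the maximum principle would give $z=0$ in it. Likewise, the component of
$\{z>0\}$ containing $(t_0,x_2)$ meets the side. We obtain two disjoint paths in a
large rectangle whose endpoints alternate along its boundary, which is impossible.

Exchanging $U$ and $V$, we conclude that $U(t,\cdot)$ and $V(t,\cdot)$ are ordered
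for every $t$. Since $U(0,0)=V(0,0)$, the lower bound in \eqref{heat} forces
$U(t,\cdot)=V(t,\cdot)$ for all $t<0$, and hence for all $t$.
\end{proof}

Let $U(\cdot,\cdot,\omega)$ be the limit front of the medium $\omega$, and let
$X(t,\omega)$ be its ignition point. By the lemma,
\[
U(t,x,\omega)=\lim_{a\to-\infty}v^a(\tau_a(\omega)+t,x,\omega),
\]
with no need for a subsequence. Since $\{\tau_a\le t\}=\{v^a(t,0)\ge\theta_0\}$ and
$\{X(t)>x\}=\{U(t,x)>\theta_0\}$, the functions $\tau_a$, $U$ and $X$ are measurable.

\subsection*{Shifting the medium}

Fix $t$ and $\omega$, and put $y=X(t,\omega)$. We have
$v^a(s,y+x,\omega)=v^{a-y}(s,x,\pi_y\omega)$. So $U(t+\cdot,y+\cdot,\omega)$ is a
limit front of the medium $\pi_y\omega$, and by Lemma~\ref{lem:unique} it equals
$U(\cdot,\cdot,\pi_y\omega)$. This gives \eqref{translation}. The other
requirements of Definition~\ref{def:wave} were checked in Section~\ref{sec:front}.
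By the implicit function theorem, $X$ is $C^1$ in $t$ and $X'=-U_t/U_x>0$.

\subsection{The speed of the wave}

Fix $\omega$ for which Proposition~\ref{prop:sigma} holds. By \eqref{wait},
$U(s,\cdot)\ge\zeta$ for large $s$. Then $U(t+s,\cdot)\ge u^0(t,\cdot)$, and
\eqref{switch} gives $\liminf_{t\to\infty}X(t)/t\ge c_+^*$. For the opposite bound
we rescale time and subtract a constant, a device from \cite{NR} that goes back to
\cite{FM}.

\begin{lemma}\label{lem:slow}
Let $0<\gamma<1$. For every sufficiently small $q>0$ there is $s>0$ such that
\[
d(t,x):=u^0(t+s,x)-U(\gamma t,x)+q>0\qquad\text{for all }t,x\ge0.
\]
\end{lemma}

With $q<\theta_0$, the lemma gives $u^0(t+s,X(\gamma t))>\theta_0-q>0$. By
\eqref{switch}, $\limsup_{t\to\infty}X(\gamma t)/t\le c_+^*$. Letting $\gamma\to1$
completes the proof of Theorem~\ref{thm:wave}.

\subsection*{The proof of Lemma~\ref{lem:slow}}

Recall that $U\to0$ as $x\to\infty$, locally uniformly in $t$, and that $u^0\to1$
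as $t\to\infty$, locally uniformly in $x$. Given $q$, we can thus choose $s$ so that
$d>0$ wherever $0\le\min(t,x)\le1$. If the lemma fails, then along a sequence
$q\to0$ the function $d$ has a first zero $(t_q,x_q)$ in the quadrant, with
$t_q,x_q>1$. Wherever $d\ge0$,
\begin{equation}\label{dineq}
d_t-d_{xx}+Md\ge(1-\gamma)U_t+g(x)\big[f_0(U-q)-f_0(U)\big],
\end{equation}
with $U$ and $U_t$ evaluated at $(\gamma t,x)$. At the first zero the left side is
nonpositive, so there
\begin{equation}\label{contact}
0<(1-\gamma)U_t\le g(x_q)\big[f_0(U)-f_0(U-q)\big]\le Mq.
\end{equation}
In particular $U>\theta_0$ at that point, and \eqref{Ut} shows that
$\delta:=1-U(\gamma t_q,x_q)\to0$ as $q\to0$. If $f_0$ is nonincreasing near $1$,
this contradicts \eqref{contact}, and the proof is finished.

\smallskip
Monotonicity of $f_0$ near $1$ is used for the corresponding step in \cite{NR}, and
is assumed for the stability results in \cite{Z1}. For a function that is merely
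Lipschitz, it does not follow from $f_0'(1^-)<0$. The rest of the proof serves only
to cover this remaining case.

Write $F(r)=f_0(1-r)=\mu r+o(r)$ as $r\downarrow0$, with $\mu>0$. By
\eqref{contact}, $F(\delta+q)<F(\delta)$, so $q\le\delta$ for small $q$. Define
\[
g_q(x)=g(x_q+x),\qquad
A_q(t,x)=\frac{1-U(\gamma(t_q+t),x_q+x)}{\delta},\qquad
b_q=\frac{F(\delta A_q+q)-F(\delta A_q)}{q}.
\]
The function $A_q$ is positive and decreasing in $t$, equals $1$ at the origin, and
solves $\gamma^{-1}A_t=A_{xx}-g_qF(\delta A)/\delta$. By the parabolic Harnack
inequality and Schauder estimates, along a subsequence $g_q\to\bar g$ locally
uniformly and $A_q\to A$ in $C^{1,2}_{loc}$, where $A>0$ and
$\gamma^{-1}A_t=A_{xx}-\mu\bar gA$. At any zero of $\nabla A=(A_t,A_x)$ we have
$A_{xx}>0$. Such zeros are isolated on each line $t=\text{const}$, so
$\nabla A\ne0$ almost everywhere.

The functions $b_q$ are uniformly bounded, and
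\[
b_q\nabla A_q=\nabla\Big(\frac1{\delta q}\int_0^qF(\delta A_q+r)\,dr\Big).
\]
The expression in parentheses equals $\mu A_q+\mu q/(2\delta)+o(1)$ locally
uniformly. Hence every weak-$*$ limit $b$ of $b_q$ satisfies
$b\nabla A=\mu\nabla A$, and so $b_q\rightharpoonup\mu$.

Finally, let $\Gamma>0$ be the Dirichlet Green function of
$\partial_t-\partial_{xx}+M$ in $B=(-1,0)\times(-1,1)$ that represents the value at
$(0,0)$. It is integrable. Since $d\ge0$ on $(t_q,x_q)+\overline B$, \eqref{dineq}
yields
\[
0=\frac{d(t_q,x_q)}q\ge\int_B\Gamma g_qb_q\ \longrightarrow\ \mu\int_B\Gamma\bar g>0,
\]
a contradiction. \qed

\subsection*{The proof of Corollary~\ref{cor}}

By \eqref{wait}, $U(\cdot,\xi,\omega)$ increases from $0$ to $1$, so $T(\xi,\omega)$
is defined for every $\xi\in\R$. By \eqref{translation},
$U(T(\xi,\omega),\xi+x,\omega)=U(0,x,\pi_\xi\omega)$, which is stationary in $\xi$.
\qed

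\end{document}
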